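\documentclass[a4paper,10pt]{amsart}

\usepackage[top=2.6cm,bottom=3cm,outer=2.3cm,inner=2.3cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ug}{\underline g}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\tilde}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Uniqueness and non-uniqueness of the diffusion limit of limit order book models}
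\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F17, 60H10, 91G80}
\keywords{Limit order book, diffusion limit, uniqueness in law, Osgood condition, reflection coupling}

\begin{document}

\begin{abstract}
We study the one-sided limit order book models of Horst and Kreher. Their limit points solve an infinite dimensional SDE for the best bid price and the cumulated volumes, for which uniqueness was known in two special cases. We prove uniqueness in law, and hence convergence of the whole sequence, for general state dependence, provided that the order intensity has a lower bound whose quantile function satisfies Osgood's condition. This covers all intensities that are locally bounded away from zero. If the condition fails by more than an iterated logarithm, we construct models that satisfy every hypothesis of Horst and Kreher and do not converge. In particular, a lower bound that vanishes like $\log^{-\alpha}(1/|y-y_0|)$ guarantees convergence if and only if $\alpha\le1$.
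\end{abstract}

\maketitle
\setlength{\parskip}{5pt}

\section{Motivation and setup}

An order driven market stores its unexecuted orders in a limit order book (LOB). The book changes by a very large number of very small events, and it is natural to approximate it by a continuous system for prices and standing volumes. Such an approximation is complete only when the limiting equation is known to determine the law of the process. This paper addresses that question for books in which both price and volumes are diffusive.

Laws of large numbers for the full book were proved in \cite{HP,HK1}. Stochastic volume dynamics were derived in \cite{BHQ}, from additional noise at the microscopic level, and in \cite{HKN}, in the form of reflected SPDEs. Horst and Kreher \cite{HK} obtained a diffusive regime for fully state dependent order flow. Their main theorem \cite[Theorem 5.3]{HK} says that suitably stopped versions of the models are relatively compact and that all limit points solve one infinite dimensional SDE. They prove uniqueness for this SDE if the volatility of the volumes does not depend on the state, or if the coefficients depend on the volumes only through their averages over a fixed grid. Strong and weak uniqueness in the general case are posed as open problems in \cite[Remark 5.8]{HK}. The later paper \cite{KM} points to this difficulty and uses a fluid limit for the volumes. We are not aware of further progress on the question.

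\subsection{The LOB dynamics}

We use the model of \cite{HK}, written in terms of cumulated volumes. Fix $T>0$. In the $n$-th model the tick size is $\Delta x^{(n)}$, order sizes are measured in units of $\Delta v^{(n)}$, and events are $\Delta t^{(n)}$ apart. The state $S^{(n)}_k=(B^{(n)}_k,V^{(n)}_k)$ after $k$ events consists of the best bid price and the cumulated volume function on $\R_+$. The $k$-th event has a type $\phi^{(n)}_k\in\{\mathsf A,\mathsf B,\mathsf C\}$, a size $\omega_k^{(n)}\in\R$ and a location $\pi^{(n)}_k\in\R_+$. Types $\mathsf A$ and $\mathsf B$ move the price, and type $\mathsf C$ is a placement or a cancellation. With $[y]_n:=\Delta x^{(n)}\lfloor y/\Delta x^{(n)}\rfloor$,
\begin{equation}\label{model}
\begin{split}
B^{(n)}_k&=B^{(n)}_{k-1}+\Delta x^{(n)}\big(\1_{\mathsf B}(\phi^{(n)}_k)-\1_{\mathsf A}(\phi^{(n)}_k)\big),\\
V^{(n)}_k&=V^{(n)}_{k-1}+\Delta v^{(n)}\,\omega^{(n)}_k\,\1_{\mathsf C}(\phi^{(n)}_k)\,\1_{[[\pi^{(n)}_k]_n,\infty)}.
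\end{split}
\end{equation}
The initial state is deterministic, and $S^{(n)}(t):=S^{(n)}_{\lfloor t/\Delta t^{(n)}\rfloor}$ for $t\in[0,T]$.

\subsection{Preview of the main results}

The limit points $S=(B,V)$ of these models are weak solutions of
\begin{equation}\label{SDE}
\begin{split}
dB(t)&=p(S(t))\,dt+r(S(t))\,dZ(t),\\
dV(t,x)&=\int_0^xh(S(t);y)\,dy\,dt+\int_0^x\sqrt{g(S(t);y)}\;W(dy,dt),
\end{split}
\end{equation}
where $Z$ is a Brownian motion and $W$ is an independent space-time white noise. We call $g$ the \emph{order intensity}. In \cite{HK} it is locally Lipschitz as a map from states to $L^1(\R_+)$, and $\inf_sg(s;y)>0$ for every $y$. In general $\sqrt g$ is then only $1/2$-H\"older as a map to $L^2(\R_+)$, so the Lipschitz theory does not apply.

It turns out that uniqueness depends on the size of the lower bound. For a non-negative function $\ug\in L^1([0,m])$ let
\begin{equation}\label{modulus}
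\varpi(\eps):=\max\Big\{|I|:\ I\subset[0,m]\text{ an interval with }\int_I\ug(y)\,dy\le\eps\Big\},\qquad\eps>0.
\end{equation}
This is the modulus of continuity of the inverse of $x\mapsto\int_0^x\ug(y)\,dy$. We prove the following.
\begin{enumerate}[label=(\roman*),leftmargin=25pt]
\item If $g$ is locally bounded from below by functions $\ug$ with
\begin{equation}\label{osgood}
\int_0^1\frac{d\eps}{\varpi(\eps)}=\infty,
\end{equation}
then \eqref{SDE} is unique in law and the whole sequence $S^{(n)}$ converges, without stopping (Theorem \ref{main}). Any positive constant $\ug$ satisfies \eqref{osgood}.
\item If $\ug\in L^1(\R_+)$ is strictly positive and if, for some $m$,
\begin{equation}\label{notosgood}
\int_0^{1/e}\frac{\log\log(1/\eps)}{\varpi(\eps)}\,d\eps<\infty,
\end{equation}
then there are models that satisfy all hypotheses of \cite{HK}, with $\inf_sg(s;\cdot)=\ug$, and have two different limit points (Theorem \ref{counter}).
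\end{enumerate}
So the uniqueness question of \cite{HK} has a negative answer as it stands, and a positive answer once positivity of $g$ is made quantitative. The two conditions determine the exact threshold on the logarithmic scale (Example \ref{threshold}). They differ by the factor $\log\log(1/\eps)$, and we do not decide the cases in between.

Here is an informal reason for \eqref{osgood}. The intensities of two books at distance $\eps$ can differ by a mass of order $\eps$. On an interval of length $\varpi(\eps)$ this mass is comparable to the common noise, and it raises the squared $L^2$-distance at rate $\eps\varpi(\eps)$. Doubling the distance thus takes a time of order $\eps/\varpi(\eps)$. Condition \eqref{osgood} says that these times add up to infinity.

The proof of (i) couples an arbitrary solution to the Euler scheme. Reflection coupling goes back to Lindvall and Rogers \cite{LR}. We apply it to an additive part split off from the noise, as Priola and Wang \cite{PW} do, and only to finitely many modes, as Zimmer \cite{Zimmer} does. Kulik and Scheutzow \cite{KS} prove weak uniqueness by comparing an arbitrary solution with well-posed approximations. The closest work in method is that of Han on the stochastic heat equation. It combines the splitting of the noise with reflection and a concave function of the distance \cite{Han1}, and with an adapted factorization of the remaining covariance \cite{Han2}. Those papers rely on heat smoothing and uniform ellipticity, and we have neither. To reach \eqref{osgood} we reflect separately in each dyadic spectral band and let the coupling change with the distance.

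The example in (ii) passes one bit of information along a sequence of time intervals that accumulate at zero, a layout familiar from Tsirelson's equation \cite{Tsirelson}. At each step the bit is copied to a larger scale in the book and is protected from the noise by repetition. The repetition costs the iterated logarithm in \eqref{notosgood}.

\subsection{Structure of the paper}

Section \ref{limitpoints} contains the assumptions on the order flow and identifies the limit points. In Section \ref{volume} we estimate how the volatility of the volumes depends on the intensity. Section \ref{euler} constructs the coupling. The two main theorems are proved in Section \ref{result}, which ends with examples. Two operator inequalities are recalled in the appendix.

\subsection{Notation}

The state space is the Fr\'echet space $E_{loc}:=\R\times L^2_{loc}(\R_+)$, with elements $s=(b,v)$. We put $\|v\|_c:=\|v\1_{[0,c]}\|_{L^2}$ for $c\in\R$. The $n$-th model is adapted to a filtration $(\F^{(n)}_k)$, and $\E_k$ denotes conditional expectation given $\F^{(n)}_k$. Hilbert spaces are real, $e\otimes f$ is the operator $\langle f,\cdot\rangle e$, and $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm. The positive constants $c$ and $C$ may change from line to line.

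\section{Limit points of the state process}\label{limitpoints}

We first specify the scaling and the conditional moments of the events.

\begin{ass}\label{flow}
There are numbers $\Delta p^{(n)}\to0$ such that $\Delta t^{(n)}=\Delta p^{(n)}(\Delta x^{(n)})^2=(\Delta v^{(n)})^2$, and $\Delta x^{(n)}\to0$. The sizes $|\omega_k^{(n)}|$ are bounded by a constant $M$. There are measurable functions $p^{(n)},r^{(n)}$ on $E_{loc}$ and $g^{(n)},h^{(n)}$ on $E_{loc}\times\R_+$ such that, with $s=S^{(n)}_{k-1}$ and for all Borel sets $D\subset\R_+$,
\begin{align*}
\E_{k-1}\big[\1_{\mathsf B}(\phi^{(n)}_k)+\1_{\mathsf A}(\phi^{(n)}_k)\big]&=\Delta p^{(n)}\,r^{(n)}(s)^2,\\
\E_{k-1}\big[\1_{\mathsf B}(\phi^{(n)}_k)-\1_{\mathsf A}(\phi^{(n)}_k)\big]&=\Delta p^{(n)}\Delta x^{(n)}p^{(n)}(s),\\
\E_{k-1}\big[(\omega^{(n)}_k)^2\1_{\mathsf C}(\phi^{(n)}_k)\1_D(\pi^{(n)}_k)\big]&=\int_Dg^{(n)}(s;y)\,dy,\\
\E_{k-1}\big[\omega^{(n)}_k\1_{\mathsf C}(\phi^{(n)}_k)\1_D(\pi^{(n)}_k)\big]&=\Delta v^{(n)}\int_Dh^{(n)}(s;y)\,dy.
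\end{align*}
\end{ass}

\begin{ass}\label{coeff}
We have $S^{(n)}_0\to S_0$ in $E_{loc}$. There are maps $p,r:E_{loc}\to\R$, $g:E_{loc}\to L^1(\R_+)$ with $g\ge0$, and $h:E_{loc}\to L^2(\R_+)$ with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=25pt]
\item $|p(s)|+|r(s)|\le C(1+|b|)$ and $\|h(s)\|_{L^2}\le C$ for all $s=(b,v)$.
\item For each $m\in\N$, uniformly over all $s=(b,v)$ with $|b|\le m$,
\[|p^{(n)}(s)-p(s)|+|r^{(n)}(s)-r(s)|+\|g^{(n)}(s)-g(s)\|_{L^1}+\|h^{(n)}(s)-h(s)\|_{L^2}\to0.\]
\item There is $L<\infty$ such that for all $s=(b,v)$ and $\tilde s=(\tilde b,\tilde v)$,
\begin{multline*}
|p(s)-p(\tilde s)|+|r(s)-r(\tilde s)|+\|g(s)-g(\tilde s)\|_{L^1}+\|h(s)-h(\tilde s)\|_{L^2}\\
\le L\big(1+|b|+|\tilde b|\big)\big(1+\|v\|_{b\vee\tilde b}+\|\tilde v\|_{b\vee\tilde b}\big)\big(|b-\tilde b|+\|v-\tilde v\|_{b\vee\tilde b}\big).
\end{multline*}
\end{enumerate}
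\end{ass}

\begin{rem}\label{HKass}
Both assumptions follow from the hypotheses of \cite[Theorem 5.3]{HK}. That theorem requires in addition:
\begin{enumerate}[label=(\alph*),leftmargin=25pt]
\item $r^{(n)}\ge0$, $r^{(n)}(0,v)^2=\Delta x^{(n)}p^{(n)}(0,v)$, and a uniform positive lower bound on $r^{(n)}+(p^{(n)})^+$;
\item convergence of $g^{(n)}$ and $h^{(n)}$ uniformly on $E_{loc}$, and (iii) for the $n$-th coefficients, with $L$ independent of $n$;
\item $\inf_sg(s;y)>0$ for every $y$;
\item $1/\Delta x^{(n)}\in\N$, non-negative initial data on the tick grid with a square integrable volume density, and auxiliary coin tosses independent of the model.
\end{enumerate}
We need none of these for convergence. The counterexample will satisfy all of them.
\end{rem}

\begin{df}\label{sol}
A \emph{solution} of \eqref{SDE} is a continuous adapted $E_{loc}$-valued process $S=(B,V)$ on some filtered probability space, with $S(0)=S_0$ and the following property. For all $a\in\R$ and all $f\in L^2(\R_+)$ of compact support, with $F(y):=\int_y^\infty f(x)\,dx$, the process
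\[\mathcal N(t):=aB(t)+\langle V(t),f\rangle-\int_0^t\big(a\,p(S(u))+\langle h(S(u)),F\rangle\big)\,du\]
is a local martingale with quadratic variation
\[\mathcal A(t):=\int_0^t\Big(a^2r(S(u))^2+\int_0^\infty g(S(u);y)F(y)^2\,dy\Big)du.\]
\end{df}

By the martingale representation theorem \cite[Theorem 8.2]{DPZ}, these are the laws of the weak solutions for any measurable factorization of the covariance. This includes the Cholesky factorization in the Haar basis that is used in \cite{HK}.

The next statement is a version of \cite[Theorem 5.3]{HK} without stopping and without positivity of $g$. The argument is standard.

\begin{prop}\label{tight}
Under Assumptions \ref{flow} and \ref{coeff}, the sequence $(S^{(n)})$ is tight in $\mathcal D([0,T];E_{loc})$, and each limit point is a solution of \eqref{SDE}.
\end{prop}

\begin{proof}
Let $a,f,F$ be as in Definition \ref{sol}. Given $\F^{(n)}_{k-1}$, and with $s=S^{(n)}_{k-1}$, the $k$-th increment of $aB^{(n)}+\langle V^{(n)},f\rangle$ has first and second moments
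\begin{equation}\label{moments}
\Delta t^{(n)}\Big(a\,p^{(n)}(s)+\int h^{(n)}(s;y)F([y]_n)\,dy\Big),\qquad
\Delta t^{(n)}\Big(a^2r^{(n)}(s)^2+\int g^{(n)}(s;y)F([y]_n)^2\,dy\Big).
\end{equation}
There is no mixed term, because an event changes either the price or the volumes.

Stop $S^{(n)}$ when $|B^{(n)}|$ first reaches $m$. Before that time, and for large $n$, we have $|p^{(n)}|+|r^{(n)}|\le C(1+|B^{(n)}|)$, $\|h^{(n)}\|_{L^2}\le C$ and $\|g^{(n)}\|_{L^1}\le M^2$ along the path, with $C$ independent of $m$. By the inequalities of Doob and Gronwall, the probability of stopping by time $T$ is at most $C/m^2$ for large $n$. It therefore suffices to prove tightness of the stopped processes in $\R\times L^2([0,l])$, for fixed $m,l\in\N$.

In this space the increments have conditional mean and conditional second moment of order $\Delta t^{(n)}$, and they tend to zero uniformly. This gives Aldous' condition and the continuity of limit points. Let $\Pi_i$ be the orthogonal projection of $L^2([0,l])$ onto the step functions of mesh $2^{-i}$. Since $\|(1-\Pi_i)\1_{[y,l]}\|_l^2\le2^{-i}$ for every $y$, Doob's inequality gives, for the stopped processes and large $n$,
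\[\E\sup_{t\le T}\big\|(1-\Pi_i)\big(V^{(n)}(t)-V^{(n)}_0\big)\big\|_l^2\le C2^{-i}.\]
As $\Pi_i$ has finite rank, compact containment follows, and so does tightness.

Now let a subsequence converge to $S$. By Skorokhod's theorem we may assume that it converges uniformly, almost surely. Let $\mathcal N^{(n)}$ be the compensated version of $aB^{(n)}+\langle V^{(n)},f\rangle$, and let $\mathcal A^{(n)}$ be its predictable quadratic variation. By \eqref{moments}, Assumption \ref{coeff} and the uniform continuity of $F$, these processes converge uniformly to $\mathcal N$ and $\mathcal A$. Stop them when $|\mathcal N^{(n)}|+\mathcal A^{(n)}$ exceeds $R$. Then $\mathcal N^{(n)}$ and $(\mathcal N^{(n)})^2-\mathcal A^{(n)}$ are martingales that are bounded uniformly in $n$. For all but countably many $R$ the stopping times converge almost surely, and the martingale property passes to the limit.
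\end{proof}

\section{The volatility of the volume process}\label{volume}

Our only additional hypothesis is a local lower bound on the intensity.

\begin{ass}\label{lower}
For all $m,R\in\N$ there is a non-negative $\ug\in L^1([0,m])$ that satisfies \eqref{osgood} and such that $g(s;\cdot)\ge\ug$ a.e.\ on $[0,m]$ whenever $|b|\le m$ and $\|v\|_m\le R$.
\end{ass}

In this section and the next we fix $m$, $R$ and such a function $\ug$. Put $H:=L^2([0,m])$ and $\chi_y:=\1_{[y,m]}$. For $0\le\gamma\in L^1([0,m])$ we define the trace class operator
\[Q_\gamma:=\int_0^m\gamma(y)\,\chi_y\otimes\chi_y\,dy,\qquad\text{so that}\qquad\langle f,Q_\gamma f\rangle=\int_0^m\gamma(y)\langle\chi_y,f\rangle^2\,dy.\]
The covariance of the volume noise on $[0,m]$ is $Q_{g(s)}$. We abbreviate $Q:=Q_{\ug}$.

\subsection{Spectral decomposition}

The function $\varpi$ is positive and non-decreasing. It is subadditive, since an interval of mass at most $\eps+\eps'$ splits into intervals of masses at most $\eps$ and $\eps'$. By \eqref{osgood} we have $\varpi(0+)=0$, and so $\varpi$ is continuous. For $k\in\N_0$ we may thus define $\eps_k$, $\delta_k$ and $\theta_k$ by
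\[\eps_k\varpi(\eps_k)=4^{-k},\qquad\delta_k:=\varpi(\eps_k),\qquad\theta_k:=\eps_k/\delta_k=4^k\eps_k^2.\]
Subadditivity and monotonicity give $2\eps_k\le\eps_{k-1}\le4\eps_k$. In particular $\int_{\eps_k}^{\eps_{k-1}}d\eps/\varpi(\eps)\le3\theta_k$. Hence
\begin{equation}\label{theta}
\theta_k\le\theta_0\quad\text{for all }k,\qquad\text{and}\qquad\sum_k\theta_k=\infty.
\end{equation}

For a given $k$, let $P_0$ be the spectral projection of $Q$ for $[0,4^{-k}]$. For $j\ge1$ let $P_j$ be the one for $(4^{j-k-1},4^{j-k}]$. The projections $P_j$ with $j\ge1$ have finite rank, and they vanish for $j>k+C$. We also introduce the invertible weight
\[w:=\sum_{j\ge0}w_jP_j,\qquad w_j:=2^{-j/40}.\]
The dependence of $P_j$ and $w$ on $k$ is suppressed.

\begin{lem}\label{bands}
The operator $Q$ is injective, and $\|P_j\chi_y\|^2\le2^{j+2}\delta_k$ for all $j,k\in\N_0$ and $y\in[0,m]$.
\end{lem}

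\begin{proof}
We claim that for all $f\in H$, $y\in[0,m]$ and $\eps>0$,
\begin{equation}\label{pointwise}
\langle\chi_y,f\rangle^2\le\frac2\eps\langle f,Qf\rangle+2\varpi(\eps)\|f\|^2.
\end{equation}
If $\eps\ge\int_0^m\ug$, then $\varpi(\eps)=m$ and this is trivial. Otherwise there is an interval $I\ni y$ with $\int_I\ug=\eps$, and $|I|\le\varpi(\eps)$. For $x\in I$ we have $\langle\chi_y,f\rangle^2\le2\langle\chi_x,f\rangle^2+2|I|\|f\|^2$. Averaging over $I$ with respect to $\ug(x)\,dx$ gives \eqref{pointwise}.

If $Qf=0$, then letting $\eps\to0$ shows that $\langle\chi_y,f\rangle=0$ for all $y$, so $f=0$. Next take $f=P_j\chi_y$ and $\eps=2^j\eps_k$. Since $\langle f,Qf\rangle\le4^j\eps_k\delta_k\|f\|^2$ and $\varpi(\eps)\le2^j\delta_k$, we obtain $\|f\|^4\le2^{j+2}\delta_k\|f\|^2$.
\end{proof}

\subsection{Continuity of the volatility operator}

Without a lower bound, the squared distance between the square roots of two covariances can be as large as the $L^1$-distance of the intensities. The next lemma gains the factor $\delta_k$ for intensities at distance $\eps_k$.

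\begin{lem}\label{root}
There is an absolute constant $C$ such that for all $k$ and all $\gamma,\tilde\gamma\in L^1([0,m])$ with $\gamma,\tilde\gamma\ge\ug/2$,
\[\big\|(wQ_\gamma w)^{1/2}-(wQ_{\tilde\gamma}w)^{1/2}\big\|_\HS^2\le C\delta_k\Big(d+\frac{d^2}{\eps_k}\Big),\qquad d:=\|\gamma-\tilde\gamma\|_{L^1}.\]
\end{lem}

\begin{proof}
Comparing both functions with $\gamma\wedge\tilde\gamma$, we may assume that $\rho:=\gamma-\tilde\gamma\ge0$. Put $P:=1-P_0$, $A:=wQ_{\tilde\gamma}w$ and $D:=wPQ_\rho Pw$. We apply Lemma \ref{operators}(i) to the operators $wQ_\rho^{1/2}$ and $wPQ_\rho^{1/2}$. Together with Lemma \ref{bands} this gives
\[\big\|(wQ_\gamma w)^{1/2}-(A+D)^{1/2}\big\|_\HS^2\le2\big\|P_0Q_\rho^{1/2}\big\|_\HS^2=2\int_0^m\rho(y)\|P_0\chi_y\|^2dy\le8\delta_kd.\]
The operator $G:=w(PQ/2)^{1/2}$ is positive definite on the finite dimensional space $PH$. Moreover $A-G^2\ge0$, because $Q_{\tilde\gamma}\ge Q/2\ge PQ/2$. Lemma \ref{operators}(i), with $A-G^2$ in place of $A$, and Lemma \ref{operators}(ii) yield
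\[\big\|(A+D)^{1/2}-A^{1/2}\big\|_\HS\le\sqrt2\,\big\|(G^2+D)^{1/2}-G\big\|_\HS\le\frac1{\sqrt2}\tr(G^{-1}D).\]
On the range of $P_j$, $j\ge1$, we have $Q\ge4^{j-1}\eps_k\delta_k$. By Lemma \ref{bands} again,
\[\frac1{\sqrt2}\tr(G^{-1}D)=\int_0^m\rho(y)\sum_{j\ge1}w_j\langle P_j\chi_y,Q^{-1/2}P_j\chi_y\rangle\,dy\le8d\Big(\frac{\delta_k}{\eps_k}\Big)^{1/2}\sum_{j\ge1}w_j.\qedhere\]
\end{proof}

\section{Approximation of solutions by the Euler scheme}\label{euler}

Throughout this section Assumptions \ref{coeff} and \ref{lower} hold. The constants $c$, $C$ may depend on $m,R,\ug$ and the coefficients, but not on $k$. Constants that depend on $k$ are written $C(k)$.

\subsection{Localization}

Let $\HH:=\R\times H$ with its Hilbert norm. For $s\in\HH$ let $\hat s$ be the nearest point of the convex set $[-m,m]\times\{\|v\|\le R\}$. We regard $\hat s$ as an element of $E_{loc}$ by extending its second component by zero. Define
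\[\beta(s):=\Big(p(\hat s),\int_0^\cdot h(\hat s;y)\,dy\Big)\in\HH,\qquad\sigma(s):=\big(Q_{g(\hat s)-\ug/2}\big)^{1/2},\]
and define $\Sigma(s):\R\times H\times H\to\HH$ by
\[\Sigma(s)(a,f,f'):=\big(r(\hat s)a,\ \sigma(s)f+(Q/2)^{1/2}f'\big).\]
The maps $\beta$, $s\mapsto r(\hat s)$ and $s\mapsto g(\hat s)\in L^1$ are bounded and Lipschitz. The operators $\Sigma(s)$ are bounded in Hilbert--Schmidt norm, and $\Sigma(s)\Sigma(s)^*=r(\hat s)^2\oplus Q_{g(\hat s)}$.

Let $S=(B,V)$ be a solution of \eqref{SDE}, and put
\begin{equation}\label{tau}
X(t):=\big(B(t),V(t)\1_{[0,m]}\big),\qquad\tau:=\inf\{t:\ |B(t)|\ge m\text{ or }\|V(t)\|_m\ge R\}\wedge T.
\end{equation}
By Assumption \ref{coeff}(iii), the coefficients take the same values at $S(t)$ and at $X(t)$ for $t<\tau$. The representation theorem \cite[Theorem 8.2]{DPZ} therefore provides, on an extension of the probability space, a cylindrical Brownian motion $\mathcal W$ on $\R\times H\times H$ with
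\[X(t\wedge\tau)=X(0)+\int_0^{t\wedge\tau}\beta(X(u))\,du+\int_0^{t\wedge\tau}\Sigma(X(u))\,d\mathcal W(u).\]
For $N\in\N$ and any cylindrical Brownian motion $\tilde{\mathcal W}$ on this space, the Euler scheme $Y=Y^N$ is given by
\begin{equation}\label{scheme}
Y(t)=X(0)+\int_0^t\beta(\bar Y(u))\,du+\int_0^t\Sigma(\bar Y(u))\,d\tilde{\mathcal W}(u),\qquad\bar Y(u):=Y(\lfloor Nu\rfloor/N).
\end{equation}
Its law depends neither on $\tilde{\mathcal W}$ nor on the solution $S$, and $\E\|Y(u)-\bar Y(u)\|\le CN^{-1/2}$. We shall choose $\tilde{\mathcal W}$ so that $Y$ stays close to $X$.

\subsection{Lyapunov functions}

We extend $P_0$ and $w$ to $\HH$ by the identity on the price coordinate, and the other $P_j$ by zero. For $j\in\N_0$ and $\xi\ge0$ put
\[c_j:=2^{-j/5}=w_j^8,\qquad\varphi_j(\xi):=c_j\big((c_j+\xi)^{1/4}-c_j^{1/4}\big).\]
At scale $k$ we measure the size of $z\in\HH$ by
\[\Psi_k(z):=\sum_{j\ge0}\varphi_j(\xi_j),\qquad\xi_j:=\eps_k^{-2}\|P_jz\|^2.\]
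The sum is finite, and $\Psi_k$ has bounded derivatives of orders one, two and three. Note that
\begin{equation}\label{xibound}
\Psi_k(z)\le2\quad\text{implies}\quad c_j+\xi_j\le81c_j^{-4}\ \text{ for all }j.
\end{equation}

\begin{lem}\label{lyap}
\begin{enumerate}[label=(\roman*),leftmargin=25pt]
\item $\Psi_{k-1}\le\lambda\Psi_k$ for all $k\ge1$, where $\lambda:=2^{-3/10}$.
\item If $\Psi_k(z)\le1$, then $\|z\|\le C2^{-3k/5}$.
\item $\|D\Psi_k(z)\|\le\frac12\eps_k^{-2}\|z\|$ and $D^2\Psi_k(z)\le\frac12\eps_k^{-2}w^2$ for all $z$.
\item If $\Psi_k(z)\le2$ and $\xi_j\ge4c_j$, then $e_j:=P_jz/\|P_jz\|$ satisfies $\langle e_j,D^2\Psi_k(z)e_j\rangle\le-c\,\eps_k^{-2}c_j^8\,\xi_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The projections at scale $k-1$ are $P_0+P_1,P_2,P_3,\dots$, and $\eps_{k-1}\ge2\eps_k$. Since $\varphi_0$ is subadditive,
\[\Psi_{k-1}(z)\le\varphi_0(\xi_0/4)+\sum_{j\ge0}\varphi_j(\xi_{j+1}/4).\]
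We have $\varphi_j(\xi/4)=2^{-1/2}c_j\big((4c_j+\xi)^{1/4}-(4c_j)^{1/4}\big)$, and $(a+\xi)^{1/4}-a^{1/4}$ decreases in $a$. Hence $\varphi_0(\xi/4)\le2^{-1/2}\varphi_0(\xi)$ and $\varphi_j(\xi/4)\le2^{-1/2+1/5}\varphi_{j+1}(\xi)$.

(ii) By \eqref{xibound} and \eqref{theta}, $\|z\|^2\le81\eps_k^2\sum_{j\le k+C}2^{4j/5}\le C\,4^{-k}2^{4k/5}$.

(iii) This follows from $\varphi_j''\le0$ and $0\le2\varphi_j'\le\frac12c_j^{1/4}=\frac12w_j^2$.

(iv) Using first $\xi_j\ge4c_j$ and then \eqref{xibound}, we find
\[\eps_k^2\langle e_j,D^2\Psi_k(z)e_j\rangle=2\varphi_j'(\xi_j)+4\xi_j\varphi_j''(\xi_j)=\frac{c_j(2c_j-\xi_j)}{4(c_j+\xi_j)^{7/4}}\le-\frac{c_j^8\,\xi_j}{8\cdot3^7}.\qedhere\]
\end{proof}

\subsection{Construction of the coupling}

Fix $k$ and $s,\tilde s\in\HH$. The operator $w\sigma(s)$ is injective and has dense range, because $\sigma(s)^2\ge Q/2$. So it has a polar decomposition
\[w\sigma(s)=\big(w\sigma(s)^2w\big)^{1/2}U(s)\]
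with an orthogonal operator $U(s)$ on $H$. This operator is measurable in $s$, as the strong limit of $(w\sigma(s)^2w+1/i)^{-1/2}w\sigma(s)$ for $i\to\infty$. Let $\xi_j$ and $e_j$ be the quantities that belong to $z=s-\tilde s$, and put
\[\mathcal J:=\{j\ge1:\ \xi_j\ge4c_j\},\qquad n_j:=\frac{Q^{-1/2}e_j}{\|Q^{-1/2}e_j\|}\quad(j\in\mathcal J).\]
The vectors $n_j\in P_jH$ are orthonormal. Therefore
\[O_k(s,\tilde s):=1\ \oplus\ U(\tilde s)^*U(s)\ \oplus\ \Big(1-2\sum_{j\in\mathcal J}n_j\otimes n_j\Big)\]
is an orthogonal operator on $\R\times H\times H$. With $\Gamma:=\Sigma(s)-\Sigma(\tilde s)O_k(s,\tilde s)$ we define, for $z\in\HH$,
\[\mathcal L_k(s,\tilde s;z):=\langle D\Psi_k(z),\beta(s)-\beta(\tilde s)\rangle+\tfrac12\tr\big(\Gamma^*D^2\Psi_k(z)\Gamma\big).\]

\begin{lem}\label{generator}
There is a constant $C_1$, independent of $k$, such that for all $s,\tilde s,z\in\HH$ with $\Psi_k(z)\le1$,
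\[\mathcal L_k(s,\tilde s;z)\le\frac{C_1}{\theta_k}+C(k)\|z-(s-\tilde s)\|.\]
\end{lem}

\begin{proof}
Suppose first that $z=s-\tilde s$ and only that $\Psi_k(z)\le2$. Put $\Xi:=\sum_j\xi_j=\eps_k^{-2}\|z\|^2$. The trace is a sum of three terms, one for each component of $\R\times H\times H$. By Lemma \ref{lyap}(iii) and \eqref{theta}, the drift and the first component contribute at most $C\Xi\le C\theta_0\Xi/\theta_k$.

On the second component, $\Gamma$ equals $\Gamma_2:=\sigma(s)-\sigma(\tilde s)U(\tilde s)^*U(s)$, and
\[w\Gamma_2=\Big(\big(w\sigma(s)^2w\big)^{1/2}-\big(w\sigma(\tilde s)^2w\big)^{1/2}\Big)U(s).\]
By Lemma \ref{lyap}(iii) and Lemma \ref{root}, with $d\le C\|z\|=C\eps_k\sqrt\Xi$, its contribution is at most
\[\frac{\|w\Gamma_2\|_\HS^2}{4\eps_k^2}\le\frac{C\delta_k}{\eps_k}\big(\sqrt\Xi+\Xi\big)\le\frac C{\theta_k}(1+\Xi).\]
On the third component, $\Gamma$ equals $\sqrt2\sum_{j\in\mathcal J}\|Q^{-1/2}e_j\|^{-1}e_j\otimes n_j$. Here $\|Q^{-1/2}e_j\|^{-2}\ge4^{j-1}\eps_k\delta_k$, and $4^jc_j^8=2^{2j/5}$. By Lemma \ref{lyap}(iv) its contribution is
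\[\sum_{j\in\mathcal J}\frac{\langle e_j,D^2\Psi_k(z)e_j\rangle}{\|Q^{-1/2}e_j\|^2}\le-\frac c{\theta_k}\sum_{j\in\mathcal J}2^{2j/5}\xi_j.\]
Altogether,
\[\theta_k\mathcal L_k(s,\tilde s;z)\le C\Big(1+\sum_{j\ge0}\xi_j\Big)-c\sum_{j\in\mathcal J}2^{2j/5}\xi_j.\]
Choose $j_0\ge1$ with $c2^{2j_0/5}\ge C$. The indices $j\ge j_0$ in $\mathcal J$ give a non-positive total, and the other $j\ge j_0$ have $\xi_j<4c_j$. For $j<j_0$ we use \eqref{xibound}. Hence the right hand side is at most
\[C_1:=C\Big(1+81\sum_{j<j_0}c_j^{-4}+4\sum_jc_j\Big).\]

Now let $z$ be arbitrary with $\Psi_k(z)\le1$. For fixed $k$ the function $\mathcal L_k$ is bounded, and it is Lipschitz in $z$ uniformly in $s,\tilde s$. This proves the claim if $\Psi_k(s-\tilde s)\le2$. Otherwise $\|z-(s-\tilde s)\|\ge1/C(k)$, since $\Psi_k$ is Lipschitz, and the claim follows from boundedness.
\end{proof}

\begin{prop}\label{compare}
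Let $S$ be a solution of \eqref{SDE}, and let $X$ and $\tau$ be as in \eqref{tau}. Then for every Lipschitz function $\Phi:C([0,T];\HH)\to[0,1]$,
\[\limsup_{N\to\infty}\big|\E\Phi(X)-\E\Phi(Y^N)\big|\le\p(\tau<T).\]
\end{prop}

\begin{proof}
Fix integers $1\le k_0\le k_1$ and $N$. We construct $Y$ in stages $k=k_1,k_1-1,\dots,k_0$. Put $\rho_{k_1+1}:=0$ and
\[\rho_k:=\inf\big\{t\ge\rho_{k+1}:\ \Psi_k(X(t)-Y(t))\ge1\big\}\wedge\tau.\]
In \eqref{scheme} we take $d\tilde{\mathcal W}=O(u)\,d\mathcal W$, where $O(u):=O_k(X(u),\bar Y(u))$ on $(\rho_{k+1},\rho_k]$ and $O(u):=1$ after $\rho_{k_0}$. The integrands depend on $Y$ only through the current stage and the value at the last grid point. So $Y$ is defined by a finite recursion. Since $O(u)$ is orthogonal, L\'evy's theorem shows that $\tilde{\mathcal W}$ is a cylindrical Brownian motion. Thus $Y$ has the law of $Y^N$.

If $\rho_{k+1}<\tau$, then $\Psi_k(X-Y)\le\lambda$ at time $\rho_{k+1}$ by Lemma \ref{lyap}(i), and $\Psi_k(X-Y)\le1$ on $[\rho_{k+1},\rho_k]$. The increment of $\Psi_k(X-Y)$ over this interval is at least $1-\lambda$ on $\{\rho_k<\tau\}$. It is at least $-1$ on $\{\rho_{k+1}<\tau=\rho_k\}$, and it is zero on $\{\rho_{k+1}=\tau\}$. By It\^o's formula, the drift of $\Psi_k(X-Y)$ during stage $k$ is $\mathcal L_k(X,\bar Y;X-Y)$. With $q_k:=\p(\rho_k<\tau)$, Lemma \ref{generator} therefore gives
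\[(1-\lambda)q_k-(q_{k+1}-q_k)\le\frac{C_1}{\theta_k}\E[\rho_k-\rho_{k+1}]+C(k)\,TN^{-1/2}.\]
We multiply by $\theta_k$ and sum over $k$. Since $q_{k_0}\le q_k\le q_{k+1}\le1$ and $\theta_k\le\theta_0$, we obtain
\begin{equation}\label{escape}
\limsup_{N\to\infty}q_{k_0}\le\frac{\theta_0+C_1T}{(1-\lambda)\sum_{k=k_0}^{k_1}\theta_k}.
\end{equation}
On the event $\{\rho_{k_0}=\tau=T\}$, Lemma \ref{lyap}(ii) shows that $\sup_{t\le T}\|X(t)-Y(t)\|\le C2^{-3k_0/5}$. Consequently
\[\big|\E\Phi(X)-\E\Phi(Y^N)\big|\le\p(\tau<T)+q_{k_0}+C\operatorname{Lip}(\Phi)\,2^{-3k_0/5}.\]
The left hand side does not depend on $k_0$ or $k_1$. Let $N\to\infty$, then $k_1\to\infty$, and finally $k_0\to\infty$. The claim follows from \eqref{escape} and \eqref{theta}.
\end{proof}

\section{Convergence of the state process}\label{result}

\subsection{Uniqueness and weak convergence}

We can now prove the first main result.

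\begin{thm}\label{main}
Let Assumptions \ref{flow}, \ref{coeff} and \ref{lower} be satisfied. Then \eqref{SDE} has a solution $S$, its law is unique, and
\[S^{(n)}\Rightarrow S\quad\text{in }\mathcal D([0,T];E_{loc}).\]
Assumption \ref{lower} holds in particular if, for all $m,R\in\N$, the intensity $g(s;y)$ is bounded away from zero on $\{|b|\le m,\ \|v\|_m\le R,\ y\le m\}$.
\end{thm}

\begin{proof}
Let $S$ and $S'$ be solutions. Fix $m_0\in\N$ and a Lipschitz function $\Phi:C([0,T];\R\times L^2([0,m_0]))\to[0,1]$, which we apply to paths by restriction. For $m\ge m_0$ and $R\in\N$ let $\tau$ and $\tau'$ be the exit times \eqref{tau} of the two solutions. The law of the Euler scheme is the same for both. By Proposition \ref{compare},
\[|\E\Phi(S)-\E\Phi(S')|\le\p(\tau<T)+\p(\tau'<T).\]
The paths are continuous in $E_{loc}$, so the right hand side tends to zero if first $R\to\infty$ and then $m\to\infty$. Such functions $\Phi$ determine the law, which proves uniqueness. Existence and convergence now follow from Proposition \ref{tight}. For a positive constant $\ug$ we have $\varpi(\eps)\le\eps/\ug$, which gives the last assertion.
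\end{proof}

\subsection{Non-uniqueness}

The second main result shows that strict positivity cannot replace Assumption \ref{lower}.

\begin{thm}\label{counter}
Let $T>0$. Let $\ug\in L^1(\R_+)$ be strictly positive, and suppose that its restriction to $[0,m]$ satisfies \eqref{notosgood} for some $m\in\N$. Then there is a sequence of LOB models that satisfies Assumptions \ref{flow} and \ref{coeff} and all conditions of Remark \ref{HKass}, with
\[p\equiv1,\qquad r\equiv0,\qquad h\equiv0,\qquad S_0=(m,0),\qquad\inf_sg(s;y)=\ug(y)\ \text{ for all }y,\]
and that has two different limit points. In particular, \eqref{SDE} has two solutions with different laws.
\end{thm}

\begin{proof}
The price $B(t)=m+t$ will serve as a clock. At level $k$ a bit $i\in\{0,1\}$ is stored in $N_k$ Haar coefficients of $V$, by keeping most of them, after rescaling, near $2\mathbb Z+i$. This is achieved by adding noise to those coefficients that are far from this set.

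\emph{Step 1: Constants and cells.} Let $\psi$ be the convolution of the $2$-periodic extension of $y(2-y)$, $y\in[0,2]$, with a smooth probability density supported in $[-\frac1{40},\frac1{40}]$. Then
\begin{equation}\label{psi}
0\le\psi\le1,\qquad|\psi'|\le2,\qquad\psi(y)+\psi(y+1)\ge1,\qquad\psi''=-2\ \text{ on }\{\psi>\tfrac1{10}\}.
\end{equation}
Choose $a>0$ and then $K>0$ such that
\begin{equation}\label{aK}
\tfrac38a\|\psi''\|_\infty\le\tfrac1{10},\qquad e^{-Ka/24}\le\tfrac1{10}.
\end{equation}
Put $C_2:=3a+Ka/3$, and for $k\ge2$,
\[\eta_k:=2^{-k},\qquad N_k:=\lceil1600\,C_2\log k\rceil,\qquad\ell_k:=\frac{\varpi(\eta_k)}{8N_k},\qquad\Delta_k:=\frac{a\eta_k}{\ell_k}.\]
Since $N_k$ and $\varpi$ are non-decreasing, $\Delta_{k-1}\le2\Delta_k$. Moreover
\[\int_{\eta_{k+1}}^{\eta_k}\frac{\log\log(1/\eps)}{\varpi(\eps)}\,d\eps\ge\frac{\eta_k\log(k\log2)}{2\varpi(\eta_k)},\]
so \eqref{notosgood} gives $\sum_k\Delta_k<\infty$. Put $t_k:=\sum_{j\ge k}\Delta_j$ for $k\ge k_0$, where $k_0\ge9$ is so large that $t_{k_0}\le T$. It is convenient to set $t_{k_0-1}:=t_{k_0}$. Let $\zeta_k$ be the symmetric tent function of height one on $[t_{k+1},t_k]$.

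We choose intervals $I_k\subset[0,m]$, $k\ge k_0$, of length $\varpi(\eta_k)/4$ with $\int_{I_k}\ug\le\eta_k$, such that $I_k$ and $I_{k-1}$ do not overlap. This can be done recursively. Take an interval of length $\varpi(\eta_k)$ and mass at most $\eta_k$. By subadditivity $|I_{k-1}|\le\varpi(\eta_k)/2$, so removing $I_{k-1}$ leaves a component of length at least $\varpi(\eta_k)/4$.

Divide $I_k$ into $2N_k$ cells of length $\ell_k$. Let $\mathcal C_k$ consist of $N_k$ of these cells $J$ with $\int_J\ug\le\eta_k/N_k$. For $J\in\mathcal C_k$ let $f_J$ be the $L^2$-normalized Haar function on $J$. The function $F_J(y):=\int_y^\infty f_J(x)\,dx$ vanishes outside $J$, and
\begin{equation}\label{tent}
F_J^2\le\ell_k/4,\qquad\int F_J(y)^2\,dy=\ell_k^2/12.
\end{equation}

\emph{Step 2: The intensity.} Let $\kappa(x):=\min\{1,(3-5x)^+\}$. For $k\ge k_0$, $J\in\mathcal C_k$ and $i\in\{0,1\}$ define
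\begin{gather*}
y_J(v):=\frac{\sqrt{N_k}}{\eta_k}\langle v,f_J\rangle,\qquad\Lambda_k^i(v):=\frac1{N_k}\sum_{J\in\mathcal C_k}\psi\big(y_J(v)+i\big),\\
\alpha_J(v):=\sum_{i=0}^1\kappa\big(\Lambda^i_{k+1}(v)\big)\Big(\psi\big(y_J(v)+i\big)-\tfrac1{10}\Big)^+\in[0,2].
\end{gather*}
By \eqref{psi} we have $\Lambda_k^0+\Lambda_k^1\ge1$. Hence
\begin{equation}\label{gate}
\Lambda^i_{k+1}(v)\le\tfrac25\quad\text{implies}\quad\alpha_J(v)=\Big(\psi\big(y_J(v)+i\big)-\tfrac1{10}\Big)^+\ \text{ for all }J\in\mathcal C_k.
\end{equation}
For $s=(b,v)$ we set
\[g(s;y):=\ug(y)+\sum_{k\ge k_0}\zeta_k(b-m)\,\frac{K\eta_k}{N_k\ell_k}\sum_{J\in\mathcal C_k}\alpha_J(v)\1_J(y).\]
For each $b$ at most one term of the series is non-zero, and none is for $b\le m$. In particular $\inf_sg(s;y)=\ug(y)$. For $l\ge k_0$ and $i\in\{0,1\}$ we define $g^{l,i}$ by the same formula, with two changes. The terms with $k>l$ are dropped, and for $J\in\mathcal C_l$ the function $\alpha_J$ is replaced by the expression in \eqref{gate}. Then
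\begin{equation}\label{gl}
\sup_s\|g^{l,i}(s)-g(s)\|_{L^1}\le2K\eta_l.
\end{equation}

We check the Lipschitz property. By the inequalities of Cauchy--Schwarz and Bessel,
\[\frac1{N_k}\sum_{J\in\mathcal C_k}|y_J(v)-y_J(\tilde v)|\le\frac{\|v-\tilde v\|_m}{\eta_k}.\]
Since $\psi$ is $2$-Lipschitz and $\kappa$ is $5$-Lipschitz, it follows that
\[\frac1{N_k}\sum_{J\in\mathcal C_k}|\alpha_J(v)-\alpha_J(\tilde v)|\le2\Big(\frac{10}{\eta_{k+1}}+\frac2{\eta_k}\Big)\|v-\tilde v\|_m=\frac{44}{\eta_k}\|v-\tilde v\|_m.\]
In the variable $b$, the $k$-th term has $L^1$-Lipschitz constant at most $2K\eta_k\cdot2/\Delta_k\le4Km/a$, and it vanishes for $b-m\notin(t_{k+1},t_k)$. Therefore
\[\|g(s)-g(\tilde s)\|_{L^1}\le\frac{4Km}a|b-\tilde b|+44K\|v-\tilde v\|_m.\]
The left hand side vanishes if $b\vee\tilde b\le m$, so $\|\cdot\|_m$ may be replaced by $\|\cdot\|_{b\vee\tilde b}$. The same bounds hold for all $g^{l,i}$. Thus Assumption \ref{coeff}(iii) holds for all these intensities with one constant.

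\emph{Step 3: The bit is transmitted.} Let $S$ be any solution of \eqref{SDE} with $p\equiv1$, $r\equiv0$, $h\equiv0$, $S_0=(m,0)$ and intensity $g^{l,i}$. We claim that
\begin{equation}\label{bit}
\p\Big(\Lambda^i_{k_0}\big(V(t_{k_0})\big)\le\tfrac25\Big)\ge\tfrac34.
\end{equation}
Let $k_0\le k\le l$. The processes $Y_J:=y_J(V)$, $J\in\mathcal C_k$, are continuous martingales. They are orthogonal, because the cells do not overlap. The time interval $[t_{k+1},t_{k-1}]$ has length at most $3\Delta_k$. During this interval only the levels $k$ and $k-1$ are active, and the latter does not charge $I_k$. So by \eqref{tent},
\[\frac{d\langle Y_J\rangle(t)}{dt}=\frac a{\Delta_k}\Big(\vartheta_J+\frac K{12}\zeta_k(t)\,\alpha_J(V(t))\Big),\qquad t\in[t_{k+1},t_{k-1}],\]
with constants $\vartheta_J\in[0,\frac14]$. Consider on this interval the martingale
\[\mathsf M_k(t):=\frac1{N_k}\sum_{J\in\mathcal C_k}\int_{t_{k+1}}^t\psi'(Y_J+i)\,dY_J.\]
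As $\int\zeta_k=\Delta_k/2$, its quadratic variation is at most $\frac4{N_k}\big(\frac{3a}4+\frac{Ka}{12}\big)=C_2/N_k$. By the exponential martingale inequality,
\[\p\Big(\sup_t|\mathsf M_k(t)|>\tfrac1{20}\Big)\le2\exp\Big(-\frac{N_k}{800\,C_2}\Big)\le\frac2{k^2}.\]
Since $k_0\ge9$, with probability at least $3/4$ we have $\sup_t|\mathsf M_k(t)|\le\frac1{20}$ for all $k_0\le k\le l$. We show by downward induction on $k$ that on this event
\begin{equation}\label{induction}
\Lambda(t):=\Lambda^i_k(V(t))\le\tfrac25\qquad\text{for all }t\in[t_k,t_{k-1}].
\end{equation}
On $[t_{k+1},t_k]$ we have $\alpha_J(V)=(\psi(Y_J+i)-\frac1{10})^+$ for $J\in\mathcal C_k$. This holds by definition if $k=l$, and by the induction hypothesis and \eqref{gate} if $k<l$. By It\^o's formula, \eqref{psi} and Jensen's inequality, $\Lambda-\mathsf M_k$ is absolutely continuous on $[t_{k+1},t_{k-1}]$, with
\[\frac d{dt}(\Lambda-\mathsf M_k)\le\frac a{\Delta_k}\Big(\frac{\|\psi''\|_\infty}8-\frac K{12}\zeta_k\big(\Lambda-\tfrac1{10}\big)^+\Big).\]
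The function $\xi:=(\Lambda-\mathsf M_k-\frac3{20})^+$ satisfies $\xi\le(\Lambda-\frac1{10})^+\le1$. Hence, almost everywhere,
\[\xi'\le\frac a{\Delta_k}\Big(\frac{\|\psi''\|_\infty}8-\frac K{12}\zeta_k\,\xi\Big).\]
For $t\in[t_k,t_{k-1}]$ this gives $\xi(t)\le e^{-Ka/24}+\frac38a\|\psi''\|_\infty\le\frac15$, by \eqref{aK}. Thus $\Lambda(t)\le\frac15+\frac3{20}+\frac1{20}=\frac25$. This proves \eqref{induction}, and the case $k=k_0$ is \eqref{bit}.

\emph{Step 4: The discrete models.} Fix $M$ with $M^2\ge2\|\ug\|_{L^1}+4K$. For an integer $\nu\ge2$ let $\Delta x=\Delta p=1/\nu$, $\Delta t=\nu^{-3}$ and $\Delta v=\nu^{-3/2}$. Start the chain \eqref{model} at $(m,0)$. Given the past and the current state $s$, let the next event satisfy
\[\p(\phi=\mathsf B)=\nu^{-2},\qquad\p(\phi=\mathsf C,\ \omega=\pm M,\ \pi\in dy)=\frac{g^{l,i}(s;y)}{2M^2}\,dy\quad\text{for each sign}.\]
These probabilities add up to at most $3/4$. With the remaining probability let $\phi=\mathsf C$ and $\omega=0$. The coefficients of this model, in the sense of Assumption \ref{flow}, are the constants $1$ and $\nu^{-1/2}$ for the drift and volatility of the price, the intensity $g^{l,i}$, and volume drift zero.

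Fix $l$ and let $i\in\{0,1\}$ be its parity. By Proposition \ref{tight}, every limit point as $\nu\to\infty$ is a solution of the kind treated in Step 3. By \eqref{bit} and the portmanteau theorem there is therefore $\nu_l\ge l$ such that, in the model with parameters $(l,i,\nu_l)$,
\[\p\Big(\Lambda^i_{k_0}\big(V(t_{k_0})\big)<\tfrac9{20}\Big)\ge\tfrac23.\]
Consider the sequence of these models for $l\ge k_0$. By Step 2 and \eqref{gl} it satisfies Assumptions \ref{flow} and \ref{coeff}, with limiting intensity $g$. It also satisfies all conditions of Remark \ref{HKass}, once independent coin tosses are added to the probability spaces. By Proposition \ref{tight}, the even and the odd subsequence each have a limit point, and both solve \eqref{SDE}. The first gives probability at least $2/3$ to the event $\{\Lambda^0_{k_0}(V(t_{k_0}))\le\frac9{20}\}$. The second does so for $\{\Lambda^1_{k_0}(V(t_{k_0}))\le\frac9{20}\}$. These events are disjoint, so the two laws differ.
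\end{proof}

\begin{rem}
In this example the price exceeds $m+T+1$ with vanishing probability. So the stopped processes of \cite{HK} also fail to converge, for all large stopping levels. The intensity is bounded if $\ug$ is, because $K\eta_k/(N_k\ell_k)=8K\eta_k/\varpi(\eta_k)$ is bounded.
\end{rem}

\begin{rem}
Two questions are left open. We do not know whether uniqueness can fail when neither \eqref{osgood} nor \eqref{notosgood} holds. An instance is $\varpi(\eps)\asymp\eps\log(1/\eps)(\log\log(1/\eps))^\alpha$ with $1<\alpha\le2$. Further, Theorem \ref{main} gives uniqueness in law, which is all that convergence requires, and it makes no claim about pathwise uniqueness. We also note that the two special cases solved in \cite{HK} allow any strictly positive lower bound, so they are not contained in Theorem \ref{main}.
\end{rem}

\subsection{Examples}

The first example locates the threshold between the two theorems.

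\begin{ex}\label{threshold}
Let $y_0\ge0$ and $\alpha>0$. Put
\[\ug(y):=e^{-y}\log^{-\alpha}\big(e+|y-y_0|^{-1}\big),\qquad y\ne y_0,\]
with any positive value at $y_0$. An interval in $[0,m]$ of small length $\delta$ has at least half of its length at distance $\delta/4$ or more from $y_0$. Its mass is thus at least $c\,\delta\log^{-\alpha}(1/\delta)$. On the other hand, $[y_0,y_0+\delta]$ has mass at most $\delta\log^{-\alpha}(1/\delta)$. So for $m>y_0$,
\[\varpi(\eps)\asymp\eps\log^\alpha(1/\eps)\qquad\text{as }\eps\to0,\]
and the upper bound holds for all $m$. Hence \eqref{osgood} holds for $\alpha\le1$, and \eqref{notosgood} holds for $\alpha>1$ and $m>y_0$. By Theorems \ref{main} and \ref{counter}, \emph{all sequences of models that satisfy Assumptions \ref{flow} and \ref{coeff} with $g\ge\ug$ converge if and only if $\alpha\le1$.} In particular, no lower bound of the form $e^{-y}|y-y_0|^\gamma$ with $\gamma>0$ is sufficient, since such a function is dominated by a multiple of the above $\ug$ with $\alpha=2$ near $y_0$, and so satisfies \eqref{notosgood}.
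\end{ex}

In the second example the order flow is centred at the best bid, jumps there, and reacts to the cumulated volume at each price level.

\begin{ex}
Let $\Theta:\R\to\R_+$ be bounded, Lipschitz and non-constant, and let
\[g(s;y):=e^{-|y-b|}+\1_{[b-1,b]}(y)\,\Theta(v(y)).\]
Then
\[\|g(s)-g(\tilde s)\|_{L^1}\le2\big(1+\|\Theta\|_\infty\big)|b-\tilde b|+\operatorname{Lip}(\Theta)\|v-\tilde v\|_{b\vee\tilde b},\]
and $g(s;y)\ge e^{-2m}$ for $|b|\le m$ and $y\le m$. So Theorem \ref{main} applies to every sequence of models that satisfies Assumptions \ref{flow} and \ref{coeff} with this intensity. The example belongs to neither of the uniqueness classes in \cite{HK}. It is not covered by the Lipschitz theory for \eqref{SDE} either, since a price move of size $\eps$ can change $\sqrt g$ by an amount of order $\sqrt\eps$ in $L^2$.
\end{ex}

\appendix

\section{Square roots of non-negative operators}

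Part (i) of the following lemma is a form of the inequality of Araki and Yamagami \cite{AY}. We include the short proofs.

\begin{lem}\label{operators}
\begin{enumerate}[label=(\roman*),leftmargin=25pt]
\item Let $A\ge0$ be a trace class operator on $H$, and let $K_1,K_2$ be Hilbert--Schmidt operators on $H$. Then
\[\big\|(A+K_1K_1^*)^{1/2}-(A+K_2K_2^*)^{1/2}\big\|_\HS\le\sqrt2\,\|K_1-K_2\|_\HS.\]
\item Let $G$ be positive definite and $D\ge0$ on a finite dimensional space. Then
\[\big\|(G^2+D)^{1/2}-G\big\|_\HS\le\tfrac12\tr(G^{-1}D).\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\mathsf K_1,\mathsf K_2$ be self-adjoint Hilbert--Schmidt operators, with eigenbases $(e_i)$, $(f_j)$ and eigenvalues $(a_i)$, $(b_j)$. Then $\|\mathsf K_1-\mathsf K_2\|_\HS^2=\sum_{i,j}(a_i-b_j)^2\langle e_i,f_j\rangle^2$. The same formula for the absolute values shows that $\||\mathsf K_1|-|\mathsf K_2|\|_\HS\le\|\mathsf K_1-\mathsf K_2\|_\HS$. Apply this on $H^3$ to
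\[\mathsf K_i:=\begin{pmatrix}0&A^{1/2}&K_i\\A^{1/2}&0&0\\K_i^*&0&0\end{pmatrix}.\]
The upper left block of $|\mathsf K_i|$ is $(A+K_iK_i^*)^{1/2}$, and $\|\mathsf K_1-\mathsf K_2\|_\HS=\sqrt2\|K_1-K_2\|_\HS$.

(ii) The square root is operator monotone, so $\Delta:=(G^2+D)^{1/2}-G\ge0$. From $D=G\Delta+\Delta G+\Delta^2$ we get
\[\tr(G^{-1}D)=2\tr\Delta+\tr(\Delta G^{-1}\Delta)\ge2\tr\Delta\ge2\|\Delta\|_\HS.\qedhere\]
\end{proof}

\end{document}
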